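# A short self-contained proof of well-posedness for balance laws at a junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colombo, Guerra, Herty and Sachers proved that $2\times2$ balance laws, coupled at a junction by a time-dependent condition, generate an $L^1$-Lipschitz process on data of small variation. We prove their theorem from two propositions. The first is a stability inequality for moving step functions. The second is a front tracking scheme that creates waves only at the times of a fixed grid. No existence or stability theorem for conservation laws is used. The tools are the inverse function theorem, Helly's theorem and Gronwall's lemma.

## 1. Introduction

### 1.1 The theorem

Let $n\ge2$, let $\Omega_l\subset\mathbb R^2$ be open, and fix $\bar u\in\Omega=\Omega_1\times\dots\times\Omega_n$. For $x>0$ and $t\ge t_o$ consider

$$\partial_tu_l+\partial_xf_l(u_l)=G_l(t,u(t)),\qquad \Psi(u(t,0+))=\Pi(t-t_o),\qquad u(t_o)=u_o. \tag{1}$$

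Write $\|\cdot\|$ for the norm of $L^1(0,\infty)$. The hypotheses are those of [1].

**(F)** $f_l\in C^4(\Omega_l;\mathbb R^2)$, and $Df_l(\bar u_l)$ has one negative and one positive eigenvalue. Each field is genuinely nonlinear or linearly degenerate.

**(G)** For $t,s\in[0,\hat T]$ and $u,v\in\bar u+L^1$ of total variation at most $\hat\delta$, the possibly nonlocal source $G(t,u)\in L^1$ satisfies
$$\|G(t,u)-G(s,v)\|\le L_1(\|u-v\|+|t-s|),\qquad \mathrm{TV}(G(t,u))\le L_2.$$

**(J)** $\Psi\in C^1(\Omega;\mathbb R^n)$, and the $n$ vectors $D_{u_l}\Psi(\bar u)\,r_2^l$ are independent. Here $r_2^l$ is the eigenvector of $Df_l(\bar u_l)$ with positive eigenvalue.

An *entropy solution* is a map $u\in C^0([t_o,T];\bar u+L^1)$, with $u(t)\in BV$, that satisfies the initial condition, the junction condition for a.e. $t$, and the equations in distributions. It must also satisfy $\partial_t\eta(u_l)+\partial_x\psi(u_l)\le D\eta(u_l)G_l$ for every convex $C^1$ entropy $\eta$ with flux $\psi$.

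For $p=(u_o,\Pi)\in(\bar u+L^1)\times(\Psi(\bar u)+L^1)$ put
$$\mathrm{TV}(p)=\mathrm{TV}(u_o)+\mathrm{TV}(\Pi)+|\Psi(u_o(0+))-\Pi(0+)|,\qquad \mathcal D^\delta=\{p:\mathrm{TV}(p)\le\delta\}.$$
Let $\mathcal T_\tau\Pi=\Pi(\tau+\cdot)$. Let $S$ denote the Riemann semigroup of (1) with $G=0$; it too is constructed below.

**Theorem 1** ([1, Theorem 2.3]). *Assume (F), (G), (J). There are $\delta,\delta',L,T>0$, domains $\mathcal D_t$, and maps $\mathcal E(\tau,t_o)$ on $\mathcal D_{t_o}$, for $0\le t_o\le t_o+\tau\le T$, such that:*

1. *$\mathcal D^{\delta'}\subseteq\mathcal D_t\subseteq\mathcal D^\delta$.*
2. *$\mathcal E(0,t_o)$ is the identity.*
3. *$\mathcal E(\tau,t_o)\mathcal D_{t_o}\subseteq\mathcal D_{t_o+\tau}$.*
4. *$\mathcal E(\tau_2,t_o+\tau_1)\circ\mathcal E(\tau_1,t_o)=\mathcal E(\tau_1+\tau_2,t_o)$.*
5. *$\mathcal E(\tau,t_o)p=(u(t_o+\tau),\mathcal T_\tau\Pi)$, where $u$ is an entropy solution of (1).*
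6. *$\|u(t_o+\tau)-S_\tau p-\tau G(t_o,u_o)\|=o(\tau)$ as $\tau\to0$.*
7. *For $p,\tilde p\in\mathcal D_{t_o}$,*
$$\|u(t_o+\tau)-\tilde u(t_o+\tau)\|\le L\|u_o-\tilde u_o\|+L\int_0^\tau|\Pi-\tilde\Pi|\,dt .$$

We have made three conventions of [1] explicit. Entropies are convex. The clock of $\Pi$ starts at $t_o$, as items 4 and 5 require, so the integral in item 7 covers the physical times $[t_o,t_o+\tau]$. Item 7 concerns the state component of $\mathcal E$; Lipschitz continuity of the pair follows at once.

### 1.2 Earlier proofs

The proof in [1] has four layers:

- Front tracking and the Bressan–Liu–Yang stability functional on the line [2, 3, 4].
- Their extension to boundaries and junctions [5, 6, 7, 8, 9].
- Lower semicontinuous extensions of the Glimm and stability functionals [10].
- Operator splitting, which needs a second-order perturbation estimate for $S$ and a theorem on differential equations in metric spaces [11].

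The most streamlined treatment I know is that of Colombo and Guerra [9]. It covers general non-characteristic boundaries and simplifies the functionals of Donadello and Marson [7], but it has the same layered structure. Recent work on boundary problems, such as [12], still builds on the semigroup of [6]. On the line, Hu and LeFloch [13, 14] gave a different stability proof, using an averaged matrix and weights constructed from an adjoint problem.

### 1.3 What is new

The theorem is that of [1]. The contribution is a proof in which two propositions replace all four layers.

**One stability inequality (Proposition 2).** It compares moving step functions that need not come from any scheme. Its weights are explicit and contain no interaction potential, and its proof needs only first-order estimates. Convergence, the composition law, Lipschitz dependence and tangency all follow from it. No functional is extended beyond step functions, and no splitting theorem is needed.

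**One scheme (Proposition 3).** Between grid times, colliding fronts only exchange or add their sizes, and fronts reaching the junction are deleted. The errors due to interactions, reflections, the control and the source are corrected together at the next grid time. The scheme needs no rarefaction curves, interaction threshold, generation orders or perturbation of speeds. The variation bound is one scalar recursion.

Several ingredients are borrowed, and all are proved here in the form needed. The rescaling of the pipes is from [1]. The averaged matrix, the flux relation (13) and the classification of jumps by relative speeds are from [13, 14]. The form of the weights is from [3, 4], and giving more weight to waves that approach the boundary is standard [5, 6]. Our collision rule is the simplified solver with non-physical fronts of [2, 15]. Restarting such fronts at time steps also occurs in fractional step methods, for example [16], where it is added to a full front tracking algorithm. The interaction potential is Glimm's [17], and the entropy identity in Section 5 is Lax's [18].

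## 2. Preliminaries

### 2.1 Normalisation

Replace $u_l(t,x)$ by $u_l(t,x/c_l)-\bar u_l$, and subtract $\Psi(\bar u)$ from $\Psi$ and $\Pi$. This multiplies $f_l$ by $c_l$. Choose the $c_l>0$ so that the $2n$ eigenvalues at the origin are distinct.

Then (1) is a single strictly hyperbolic system $\partial_tu+\partial_xf(u)=G(t,u)$ in $\mathbb R^N$, with $m$ negative and $N-m$ positive speeds. Here $N=2n$ and $m=n$, but the proof works for any $N,m$ and needs only $f\in C^2$.

Fix $\lambda_*,\Lambda>0$ such that the moduli of the eigenvalues of $Df(0)$ lie in $(\lambda_*,\Lambda)$, and put $\theta=\lambda_*/(4\Lambda)<1/4$. Use the eigenvectors of $Df(0)$, ordered by increasing eigenvalue, as the basis $e_1,\dots,e_N$. Orient them so that each genuinely nonlinear eigenvalue increases along its own eigenvector. From now on $|\cdot|$ is the $\ell^1$ norm of the coordinates.

Let $P$ be the projection onto the last $N-m$ coordinates. By (J), after multiplying $\Psi$ and $\Pi$ by an invertible matrix, $D\Psi(0)e_k=Pe_k$ for $k>m$. By shortening $e_1,\dots,e_m$ we arrange that $|D\Psi(0)-P|<\theta$ in operator norm. These linear changes affect only the constants in (G) and in Theorem 1.

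Throughout, $C$ depends only on $f$ and $\Psi$, and all states lie in a fixed small ball about $0$. Functions in $L^1\cap BV$ are taken right-continuous. They are bounded by their total variation, and they can be approximated in $L^1$ by compactly supported step functions of no larger variation.

### 2.2 The averaged matrix

Let $\lambda_i(a,b)$ be the eigenvalues of $\int_0^1Df(a+\xi(b-a))\,d\xi$. Let $r_i(a,b)$ be the eigenvectors, normalised to have $i$-th coordinate $1$, and let $l_i(a,b)$ be the dual basis. These functions are $C^1$ and symmetric in $(a,b)$. On a small ball the ranges of the $\lambda_i$ are at positive distance from each other, and $\lambda_*<|\lambda_i|<\Lambda$.

Put $q_i(a,b)=l_i(a,b)\cdot(b-a)$. Then $q(b,a)=-q(a,b)$ and
$$b-a=\sum_iq_ir_i,\qquad f(b)-f(a)=\sum_i\lambda_iq_ir_i,\qquad \tfrac12|b-a|\le|q|\le2|b-a|. \tag{2}$$
In particular $f$ is injective. Since $r_i(0,0)=e_i$ and $\Psi\in C^1$, on a small ball we have
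$$|\Psi(b)-\Psi(a)-Pq(a,b)|\le\theta\,|q(a,b)|. \tag{3}$$

The map $b\mapsto q(a,b)$ is a local diffeomorphism. Define $H_k^\sigma a$ by $q(a,H_k^\sigma a)=\sigma e_k$. This is $C^1$ in $(\sigma,a)$, and $H_k^{-\sigma}$ is the inverse of $H_k^\sigma$.

A **front** of family $k$ and size $\sigma$ is a jump from $a$ on the left to $b=H_k^\sigma a$ on the right, moving with speed $\lambda_k(a,b)$. By (2) it satisfies the Rankine–Hugoniot condition. Both signs of $\sigma$ are allowed.

We have $H_k^\sigma a=a+\sigma R_k(\sigma,a)$, where $R_k(\sigma,a)=r_k(a,H_k^\sigma a)$ is Lipschitz. Hence
$$|H_k^\sigma(a+z)-H_k^\sigma a-z|\le C|\sigma||z|, \tag{4}$$
$$|H_j^{\sigma'}H_k^\sigma a-H_k^\sigma H_j^{\sigma'}a|\le C|\sigma\sigma'|,\qquad |H_k^{\sigma'}H_k^\sigma a-H_k^{\sigma+\sigma'}a|\le C|\sigma\sigma'|. \tag{5}$$
Indeed, each state in (5) equals $a+\sigma R_k(\sigma,a)+\sigma'R_j(\sigma',a)+O(|\sigma\sigma'|)$, with $j=k$ in the second inequality.

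If field $k$ is genuinely nonlinear, symmetry gives $D_b\lambda_k(0,0)e_k>0$. By the mean value theorem and (2),
$$\lambda_k(a,b')-\lambda_k(a,b)=\sum_jc_j\,q_j(b,b')\quad\text{with } c_k>0,\ |c_j|\le C. \tag{6}$$

If field $k$ is linearly degenerate, then $f(b)-f(a)=\lambda_k(a,a)(b-a)$ along its integral curve through $a$. By (2) this curve is $\sigma\mapsto H_k^\sigma a$, and $\lambda_k(a,H_k^\sigma a)=\lambda_k(a,a)$. Comparing any $b$ with $H_k^{q_k(a,b)}a$ gives
$$|\lambda_k(a,b)-\lambda_k(a,a)|\le C\sum_{j\ne k}|q_j(a,b)|. \tag{7}$$

Since $\partial_\sigma H_k^\sigma a$ is close to $e_k$, in both cases
$$\sigma\mapsto\lambda_k(a,H_k^\sigma a)\ \text{ is nondecreasing.} \tag{8}$$

## 3. The stability inequality

A **chain** consists of positions $0\le x_1\le\dots\le x_J$ and states $a_0,\dots,a_J$, with $a_J=0$. It represents the step function that jumps from $a_{\alpha-1}$ to $a_\alpha$ at $x_\alpha$. Positions may coincide; "left" and "right" refer to the order of the list. The *variation* of the chain is $\sum|a_\alpha-a_{\alpha-1}|$, and its *boundary state* is $\gamma=a_0$. Each jump carries a *label* $(k,\sigma)$, possibly with $\sigma=0$. We call $|\sigma|$ its *strength*.

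Let $\rho\le\hat\delta$ be a small positive constant, fixed in the proof below. A **track** is a family of chains $u(t)$, $t\in[t_o,t_1]$, continuous in $L^1$, with the following properties.

- Between finitely many exceptional times, the labels are constant and the positions and states are affine in $t$.
- The speeds satisfy $|\dot x_\alpha|\le\Lambda$. The *drift* $g_u(t)$, the step function with values $\dot a_\alpha$, satisfies $|g_u|\le L_2$.
- The variation and the *budget* are at most $\rho$. The budget is the initial total strength, plus the sum of all increases at exceptional times of the strength that a family has at a point.

Thus the total strength never exceeds $\rho$, and the restriction of a track to a subinterval is a track.

The **defect** of a jump from $a$ to $b$, with label $(k,\sigma)$ and speed $s$, is
$$\Delta=|b-H_k^\sigma a|+|\sigma|\,|s-\lambda_k(a,H_k^\sigma a)|+(\sigma_+)^2. \tag{9}$$
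Let $\Delta_u(t)$ be the sum of the defects at time $t$. The *error* of a track for the data $p=(u_o,\Pi)$ is
$$\mathrm{Err}(u,p)=\|u(t_o)-u_o\|+\int_{t_o}^{t_1}\Big(\Delta_u+\|g_u-G(t,u)\|+|\Psi(\gamma_u)-\Pi(t-t_o)|\Big)dt .$$

**Proposition 2.** *If $\rho$ is small enough, any two tracks $u,v$ and any data $p,\tilde p$ satisfy*
$$\|u(t)-v(t)\|\le Ce^{C(L_1+L_2)(t-t_o)}\Big(\|u_o-\tilde u_o\|+\int_0^{t-t_o}|\Pi-\tilde\Pi|+\mathrm{Err}(u,p)+\mathrm{Err}(v,\tilde p)\Big).$$

**Proof.** We will choose a constant $\kappa$, and then $\rho$ with $2\kappa\rho\le1$. The constants $C$ depend on neither.

**Step 1: the functional.** Merge the two lists of jumps by position, keeping the order within each list, and write $q_i=q_i(u,v)$. Between consecutive jumps, let $W_i^+$ be $1$ plus $\kappa$ times the total strength of

- all jumps of families $k<i$ to the right and of families $k>i$ to the left;
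- the $i$-jumps of $u$ to the right and the $i$-jumps of $v$ to the left.

Define $W_i^-$ in the same way with $u$ and $v$ exchanged. Then $1\le W_i^\pm\le2$. With $q_\pm=\max(\pm q,0)$, put
$$\phi_i=W_i^+(q_i)_++W_i^-(q_i)_-,\qquad \Phi(t)=\sum_i\int_0^\infty\phi_i\,dx .$$
This functional is symmetric in $u,v$, and $\frac12\|u-v\|\le\Phi\le4\|u-v\|$.

Write $\lambda_i=\lambda_i(u,v)$, and let $[\,\cdot\,]$ denote right value minus left value at a jump. The sum of $[\lambda_i\phi_i]$ over all jumps telescopes to minus its boundary value. So, for a.e. $t$,
$$\dot\Phi=\sum_{\text{jumps}}E+\sum_i\lambda_i\phi_i\Big|_{\text{boundary}}+\sum_i\int\partial_t\phi_i\,dx,\qquad E=\sum_i[(\lambda_i-s)\phi_i], \tag{10}$$
where $s$ is the speed of the jump and $\partial_t\phi_i$ is taken between jumps.

**Step 2: a jump.** We prove that
$$E\le C\Delta. \tag{11}$$
By symmetry, consider a jump of $v$ from $v_L$ to $v_R$ with label $(k,\sigma)$. The state $u$ is the same on both sides.

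Replacing $v_R$ by $H_k^\sigma v_L$, with the weights unchanged, alters $E$ by at most $C|v_R-H_k^\sigma v_L|$. After this, $E$ is affine in $s$. Its slope has modulus at most $C|\sigma|+4\rho\kappa|\sigma|\le C|\sigma|$. In view of (9), it suffices to prove $E\le C(\sigma_+)^2$ when the jump is a front.

On each side of the front put $d_i=\lambda_i-s$ and $\mu_i=d_iq_i$. By (2) and the Rankine–Hugoniot condition, the vector
$$y=f(v)-f(u)-s(v-u)=\sum_i\mu_i\,r_i(u,v) \tag{12}$$
is the same on both sides. Put $M=\sum_i|\mu_{i,L}|$. Since $\mu_i=l_i(u,v)\cdot y$,
$$|\mu_{i,R}-\mu_{i,L}|\le C|\sigma|M. \tag{13}$$
For $j\ne k$, the number $d_j$ has the sign of $j-k$ and is bounded away from zero. Hence
$$|q_{j,L}|+|q_{j,R}|\le CM\qquad(j\ne k). \tag{14}$$

Fix $i$ and drop it from the notation. We claim that
$$[d\,\phi]\le-\kappa|\sigma||\mu_L|+C|\sigma|M+C(\sigma_+)^2. \tag{15}$$
Let $W_L,W_R$ be the weights selected by the signs of $q_L,q_R$ (either one if $q=0$). By (13),
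$$[d\,\phi]\le\omega|\mu_L|+C|\sigma|M,\qquad \omega=W_R\operatorname{sgn}d_R-W_L\operatorname{sgn}d_L .$$
Since $|\omega|\le4$ and $\kappa|\sigma|\le1$, claim (15) holds if $\omega\le-\kappa|\sigma|$. It also holds if $|\mu_L|\le C|\sigma|M+C(\sigma_+)^2$.

By (13), the second condition is met when $\mu_L\mu_R\le0$. Otherwise $d$ and $q$ are nonzero on both sides, and either both keep their sign or both change it. There are four cases.

**(a)** *Both keep their sign, and either $i\ne k$ or $dq<0$.* The definition of the weights gives $\omega=-\kappa|\sigma|$.

**(b)** *Both keep their sign, $i=k$ and $dq>0$.* Now $\omega=\kappa|\sigma|$, but $|d_L|\le CM$. For a degenerate field this bound follows from (7) and (14). For a genuinely nonlinear field, (6) with $(a,b,b')=(v_L,u,v_R)$ gives
$$d_L+c_kq_{k,R}=-\sum_{j\ne k}c_jq_{j,R}.$$
The two terms on the left have the same sign, so the bound follows from (14). Since $|q_L|\le4\rho$, we get $2\kappa|\sigma||\mu_L|\le C\kappa\rho|\sigma|M\le C|\sigma|M$, which gives (15).

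**(c)** *Both change sign and $d_L>0>d_R$.* Then $\omega\le-2\le-\kappa|\sigma|$.

**(d)** *Both change sign and $d_L<0<d_R$.* Then $i=k$, and the sign changes give $|d_L|+|q_L|\le C|\sigma|$. For a genuinely nonlinear field, (6) gives $0<d_R-d_L=c_k\sigma$, so $|\mu_L|\le C(\sigma_+)^2$. For a degenerate field, (7) and (14) give $|d_L|\le CM$, so $|\mu_L|\le C|\sigma|M$.

This proves (15). Summing over $i$ gives $E\le(C-\kappa)|\sigma|M+C(\sigma_+)^2$. Choose $\kappa$ equal to this $C$. Then (11) follows.

**Step 3: boundary and drift.** At the boundary, (3) and $3\Lambda\theta\le\lambda_*$ give
$$\sum_i\lambda_i\phi_i\le2\Lambda|Pq|-\lambda_*(|q|-|Pq|)\le3\Lambda|Pq|-\lambda_*|q|\le3\Lambda|\Psi(\gamma_u)-\Psi(\gamma_v)|.$$
Between jumps, differentiating $q_i=l_i(u,v)\cdot(v-u)$ gives
$$|\partial_t\phi_i|\le C|g_u-g_v|+CL_2|u-v|.$$
Therefore (10) yields $\dot\Phi\le Ch$, where
$$h=\Delta_u+\Delta_v+|\Psi(\gamma_u)-\Psi(\gamma_v)|+\|g_u-g_v\|+L_2\|u-v\|.$$

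**Step 4: exceptional times.** The functions $u,v$ are continuous in $L^1$, so only the weights can make $\Phi$ jump. If an amount $b$ of the two budgets is spent at some time, each weight grows by at most $\kappa b$. Then $\Phi$ is multiplied by at most $1+\kappa b$. The product of all these factors is at most $\exp(2\kappa\rho)<3$. Thus
$$\Phi(t)\le3\Phi(t_o+)+C\int_{t_o}^th .$$
Insert the definition of Err, use $\|G(t,u)-G(t,v)\|\le L_1\|u-v\|$, and apply Gronwall's lemma. ∎

## 4. The scheme

Put $\langle p\rangle=\mathrm{TV}(u_o)+\mathrm{TV}(\Pi)$, and let $T\le\hat T$ be finite. Constants $K$ may depend also on $G$, $T$ and $\|u_o\|$, but not on $\varepsilon$.

**Proposition 3.** *There is $\nu_0>0$ with the following property. Suppose that $\nu:=\langle p\rangle+L_2(T-t_o)\le\nu_0$, and that $T-t_o$ is a multiple of $\varepsilon\in(0,1]$. Then there is a track $u^\varepsilon$ on $[t_o,T]$ such that:*

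- *its variation, its budget, and the total variation in time of its boundary state are at most $C\nu$;*
- *$\|u^\varepsilon(t)-u^\varepsilon(t')\|\le K|t-t'|$ and $\mathrm{Err}(u^\varepsilon,p)\le K\varepsilon$.*

We need two ways of creating fronts.

**Lemma 4.** *Let $a,b\in\mathbb R^N$ and $\pi\in\mathbb R^{N-m}$ be small. Using finitely many consecutive fronts, each of strength at most $\varepsilon$, one can join*

*(i) $a$ to $b$, with total strength at most $C|b-a|$;*

*(ii) some state $a'$ with $\Psi(a')=\pi$ to $b$, with total strength at most $\frac43|\Psi(b)-\pi|$.*

**Proof.** (i) The map $\sigma\mapsto H_N^{\sigma_N}\cdots H_1^{\sigma_1}a$ has derivative $I$ at $\sigma=0$, $a=0$. By the inverse function theorem it attains $b$ with $|\sigma|\le C|b-a|$. Apply this to each piece of a fine subdivision of the segment $[a,b]$.

(ii) The map $\sigma\mapsto\Psi(H_{m+1}^{-\sigma_{m+1}}\cdots H_N^{-\sigma_N}b)$ has derivative $-I$ at $\sigma=0$, $b=0$, so it attains $\pi$. Summing (3) over these fronts gives $|\Psi(b)-\pi-\sigma|\le\frac14|\sigma|$. Hence $|\sigma|\le\frac43|\Psi(b)-\pi|$. Apply this successively along a fine subdivision of $[\Psi(b),\pi]$. ∎

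We add two chains by merging their jumps, adding their states and keeping all labels. If the jumps of $z$ are stationary and labelled with size $0$, then (4) and (9) give, for a track $w$,
$$\Delta_{w+z}\le\Delta_w+C\,\mathrm{TV}(z). \tag{16}$$

**Proof of Proposition 3.** Put $t_j=t_o+j\varepsilon$. Start with a chain $u(t_o)$ within $\varepsilon$ of $u_o$ in $L^1$, of variation at most $\mathrm{TV}(u_o)$, with all labels of size $0$. Step $j$ has three parts.

*Restart.* Replace each jump $a\to b$ of $u(t_j)$, with label $(k,\sigma)$, by the front $a\to H_k^\sigma a$ (omitted if $\sigma=0$), followed by new fronts joining $H_k^\sigma a$ to $b$ as in Lemma 4(i). Then insert new fronts at $x=0$ by Lemma 4(ii), so that $\Psi(\gamma)=\Pi(j\varepsilon)$. The represented function does not change.

*Transport.* Move this chain until $t_{j+1}$, and call it $w(t)$. Besides fronts it will contain *residues*: jumps labelled with size $0$ that move at speed $\Lambda$. Two consecutive jumps *collide* if they have the same position and the left one is faster. Whenever one of the following rules applies, apply it. Simultaneous events are handled one at a time, in any order.

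1. Two fronts $a\to b\to c$ of sizes $\sigma,\sigma'$ collide. If their families differ, exchange their labels. If the families agree, use a single label of size $\sigma+\sigma'$. Starting from $a$, form the fronts with the new labels, and close the gap to $c$ by a residue. By (5) its length is at most $C|\sigma\sigma'|$.
2. A residue $a\to b$ hits a front $b\to H_k^\sigma b$. Replace them by the front $a\to H_k^\sigma a$ and the residue $H_k^\sigma a\to H_k^\sigma b$. By (4) the length of the residue is multiplied by at most $1+C|\sigma|$.
3. The first jump is a front of negative speed at $x=0$. Delete it, so that its right state becomes the boundary state. By (3), $\Psi(\gamma)$ changes by at most $|\sigma|/4$.

*Source.* Choose a compactly supported step function $g_j$ with $\|g_j-G(t_j,u(t_j))\|\le\varepsilon$ and $\mathrm{TV}(g_j)\le L_2$. Label its jumps with size $0$, and put
$$u(t)=w(t)+(t-t_j)g_j\qquad(t_j\le t\le t_{j+1}).$$

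**Each step has finitely many events.** Call a pair of fronts *ordered* if the left one has the strictly smaller family. An ordered pair cannot collide. Each use of rule 1 or 3 lowers the number of fronts plus the number of pairs that are not ordered. So these rules are used finitely often, and finitely many residues are created. Each residue passes finitely many fronts, since rule 2 lowers the number of fronts to its right and no rule raises it.

**All sizes satisfy $\sigma\le\varepsilon$.** By (8), applied at their common state, two consecutive fronts of one family with positive sizes cannot collide. So rule 1 preserves this upper bound.

**Counting.** Let $\beta_j$ be the total strength of the new fronts created at restarts $0,\dots,j$. In step $j$, let $I_j$ be the sum of $|\sigma\sigma'|$ over the uses of rule 1, and let $B_j$ be the sum of $|\sigma|$ over the uses of rule 3. Then
$$\sum_{i\le j}B_i\le\beta_j,\qquad \sum_{i\le j}I_i\le\beta_j^2. \tag{17}$$
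The first bound holds because the total strength grows only by creation. For the second, let $Q$ be the sum of $|\sigma\sigma'|$ over all pairs of fronts that are not ordered. Rule 1 lowers $Q$ by at least $|\sigma\sigma'|$, and rules 2 and 3 do not raise it. Restart $j$ raises it by at most $\beta_j^2-\beta_{j-1}^2$, where $\beta_{-1}=0$.

No rule raises the strength to the right of a residue. So the fronts that it passes have total strength at most $\beta_j$, and its length grows by a factor of at most $e^{C\beta_j}$. As long as $\beta_j\le1$, the residues in step $j$ therefore have total length at most $CI_j$. By (4) and rule 3, throughout step $j$ the chain $u(t)$ satisfies
$$\sum_{\text{jumps}}|b-H_k^\sigma a|\le C(I_j+L_2\varepsilon),\qquad |\Psi(\gamma_u)-\Pi(j\varepsilon)|\le\tfrac14B_j+CL_2\varepsilon. \tag{18}$$

**The variation bound.** Lemma 4 gives $\beta_0\le C\langle p\rangle$. Together with (18), it also gives
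$$\beta_{j+1}-\beta_j\le C(I_j+L_2\varepsilon)+\tfrac13B_j+\tfrac43|\Pi((j+1)\varepsilon)-\Pi(j\varepsilon)|.$$
Sum these inequalities and use (17). For a constant $C_1$ we obtain
$$\beta_0\le C_1\nu,\qquad \beta_{j+1}\le C_1\nu+C_1\beta_j^2+\tfrac13\beta_j .$$
If $12C_1^2\nu\le1$, induction gives $\beta_j\le2C_1\nu$ for all $j$.

The budget is thus at most $C\nu$, and by (17) and (18) so is the variation. These bounds hold after each individual operation, and the variation bounds every state. So for small $\nu_0$ all operations are defined and $u^\varepsilon=u$ is a track. We take $\nu_0\le\rho/2$ so small that its variation is at most $\rho/2$.

The boundary state changes only by insertion, deletion and drift. Its total variation in time is therefore at most $C\nu$.

**The error.** In step $j$, the map $t\mapsto u(t)$ has $L^1$-Lipschitz constant at most $\Lambda\rho+\|g_j\|$. By (G), $\|g_j\|\le K(1+\|u(t_j)\|)$. The discrete Gronwall lemma bounds $\|u(t_j)\|$, so $u$ is $K$-Lipschitz. It follows that $\|g_j-G(t,u(t))\|\le K\varepsilon$ in step $j$.

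The defects of $w$ come only from residues and positive sizes, so $\Delta_w\le CI_j+\varepsilon\beta_j$. By (16) and (18), the integrand of Err in step $j$ is at most
$$CI_j+B_j+\mathrm{TV}(\Pi;[j\varepsilon,(j+1)\varepsilon])+K\varepsilon .$$
Multiply by $\varepsilon$, sum over $j$ and use (17). This gives $\mathrm{Err}(u,p)\le K\varepsilon$. ∎

## 5. Proof of Theorem 1

**The process (items 2, 4, 7).** Call $u$ a *limit solution* with data $p$ if it is the limit in $L^1$, uniformly in $t$, of tracks whose errors for $p$ tend to $0$.

By Proposition 2, any such sequence of tracks is Cauchy, and the limit depends only on $p$ and $t_o$. By Proposition 3, a limit solution exists if $\nu\le\nu_0$. It is $K$-Lipschitz in time and has $\mathrm{TV}(u(t))\le C\nu$.

Passing to the limit in Proposition 2 gives item 7, with $L=Ce^{C(L_1+L_2)T}$. Passing to the limit in only one of the tracks gives
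$$\|u(t)-v(t)\|\le L\,\mathrm{Err}(v,p)\qquad\text{for every track } v \text{ on } [t_o,t]. \tag{19}$$

Define $\mathcal E(\tau,t_o)p=(u(t_o+\tau),\mathcal T_\tau\Pi)$, with $\mathcal E(0,T)$ the identity. Item 2 is clear. Restricting the tracks shows that $u$ is a limit solution on $[t_o+\tau,T]$ with data $\mathcal E(\tau,t_o)p$. Uniqueness of limit solutions gives item 4.

**The domains (items 1, 3).** For some $C_0\ge1$ we have $\langle\mathcal E(\tau,t_o)p\rangle\le C_0(\langle p\rangle+L_2T)$. Fix $0<\delta_1\le\nu_0/(2C_0)$, and then $T$ with $L_2T\le\delta_1/(2C_0)$. Put
$$\mathcal D_t=\{p:\ \langle p\rangle\le\delta_1\ \text{ and }\ \langle\mathcal E(\tau,t)p\rangle\le\delta_1\text{ for }0\le\tau\le T-t\}.$$
Item 3 follows from item 4. Each $\mathcal D_t$ contains all $p$ with $\langle p\rangle\le\delta_1/(2C_0)$. For small data, $\langle p\rangle$ and $\mathrm{TV}(p)$ are comparable, because $|u_o(0+)|+|\Pi(0+)|\le\langle p\rangle$. This gives item 1.

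**Entropy solution (item 5).** Let $\eta$ be a convex $C^1$ entropy with flux $\psi$. For $b=H_k^\sigma a$ and $s=\lambda_k(a,b)$, put
$$\Theta(\sigma)=\psi(b)-\psi(a)-s(\eta(b)-\eta(a)).$$
Differentiating the Rankine–Hugoniot relation in $\sigma$ gives $(Df(b)-s)b'=s'(b-a)$. Therefore
$$\Theta'=s'\,\big(\eta(a)-\eta(b)-D\eta(b)(a-b)\big).$$
By (8) and convexity, $0\le\Theta'\le C_\eta|\sigma|$. Since $\Theta(0)=0$, we get $\Theta\le C_\eta(\sigma_+)^2$. By (9), every jump of a track then satisfies $[\psi]-s[\eta]\le C_\eta\Delta$.

Let $g^\varepsilon$ and $\gamma^\varepsilon$ be the drift and the boundary state of $u^\varepsilon$. For $0\le\varphi\in C_c^\infty((t_o,T)\times[0,\infty))$, integration by parts gives
$$\iint\big(\eta(u^\varepsilon)\varphi_t+\psi(u^\varepsilon)\varphi_x+D\eta(u^\varepsilon)g^\varepsilon\varphi\big)\,dx\,dt+\int\psi(\gamma^\varepsilon)\varphi(t,0)\,dt\ \ge\ -C_\eta K\varepsilon\sup\varphi .$$
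By Helly's theorem, $\gamma^\varepsilon\to\gamma$ a.e. along a subsequence. Since the errors tend to zero, $\Psi(\gamma(t))=\Pi(t-t_o)$ a.e., and $g^\varepsilon\to G(t,u)$ in $L^1(dx\,dt)$. So we can pass to the limit.

Test functions vanishing near $x=0$ give the entropy inequalities. Taking for $\eta$ each coordinate function and its negative gives
$$\iint\big(u\varphi_t+f(u)\varphi_x+G(t,u)\varphi\big)\,dx\,dt+\int f(\gamma)\varphi(t,0)\,dt=0 .$$
In particular $u$ is a weak solution. Now take $\varphi=\chi(t)\zeta(x/h)$ with $\zeta(0)=1$, and let $h\to0$. This gives $f(u(t,0+))=f(\gamma(t))$ a.e. Since $f$ is injective, $u(t,0+)=\gamma(t)$, and the junction condition holds.

**Tangency (item 6).** For $G=0$ we may take $L_1=L_2=0$. Then $T$ is arbitrary and $L$ does not depend on it. Let $S_\tau p$ be the resulting limit solution after time $\tau$. As above, $p\mapsto(S_\tau p,\mathcal T_\tau\Pi)$ is a semigroup on the set of data whose orbits satisfy $\langle\cdot\rangle\le\nu_0$. This set contains every $\mathcal D_t$.

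Let $w^\varepsilon$ be the track of Proposition 3 for $G=0$ and data $p$, started at $t_o$. Let $g$ be a compactly supported step function with $\|g-G(t_o,u_o)\|\le\varepsilon$ and $\mathrm{TV}(g)\le L_2$. Then
$$v(t)=w^\varepsilon(t)+(t-t_o)g$$
is a track with drift $g$. Its defect exceeds that of $w^\varepsilon$ by at most $CL_2(t-t_o)$, by (16). The same bound holds for the increase in its boundary error. By (G), $\|g-G(t,v(t))\|\le K(\varepsilon+t-t_o)$.

So on $[t_o,t_o+\tau]$, the error of $v$ for the problem with source $G$ is at most $K(\varepsilon+\tau^2)$. Apply (19) and let $\varepsilon\to0$:
$$\|u(t_o+\tau)-S_\tau p-\tau G(t_o,u_o)\|\le K\tau^2 .$$
This proves item 6. ∎

## 6. Identification of $S$

It remains to check that our $S$ is the semigroup meant in [1]. That semigroup has the following properties for small data.

**(S1)** The maps $p\mapsto(S_tp,\mathcal T_t\Pi)$ form a semigroup, and $S_tp$ is Lipschitz in $t$ and satisfies the estimate in item 7.

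**(S2)** For step data and small $t$, $S_tp$ is obtained by piecing together the Lax solutions of the Riemann problems at the jumps and at the junction.

We show that our $S$ has these properties, and that they determine it on small data. Property (S1) was proved above.

For (S2), take the pieced solution before its waves meet. Its total strength is at most $C\langle p\rangle$. By (2) and (6), its shocks are fronts of negative size, so they have zero defect. Cut each rarefaction and each contact into steps of size $|\sigma|\le\varepsilon$, and let each step move at the characteristic speed of its left state. The integral curve through $a$ and the curve $H_k^\sigma a$ both equal $a+\sigma r_k(a,a)+O(\sigma^2)$. So each step has defect $O(\sigma^2)$. We obtain tracks with error $O(\varepsilon)$, and (19) gives (S2).

For uniqueness we use the standard argument of [2]. Let $S'$ also satisfy (S1) and (S2), with Lipschitz constant $L'$. Let $w=w^\varepsilon$ on $[0,\tau]$. Put $\pi=\Psi(\gamma_w)$ on $[0,\tau)$ and $\pi=0$ afterwards. Then $p_t=(w(t),\mathcal T_t\pi)$ are step data with $\langle p_t\rangle\le C\langle p\rangle$. For small $h$, (S2) and (19) give
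$$\|w(t+h)-S'_hp_t\|=\|w(t+h)-S_hp_t\|\le L\int_t^{t+h}\Delta_w .$$
By (S1), the curve $t\mapsto S'_{\tau-t}p_t$ is Lipschitz, and its speed is therefore at most $LL'\Delta_w(t)$ a.e. Hence $\|w(\tau)-S'_\tau p_0\|\le LL'K\varepsilon$.

As $\varepsilon\to0$, we have $w(0)\to u_o$ in $L^1$ and $\pi\to\Pi$ in $L^1(0,\tau)$. Thus $S_\tau p=S'_\tau p$. ∎
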